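\documentclass[aps,prd,eqsecnum,12pt,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{The complete Kelvin theorem of relativistic magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known extension of Kelvin's theorem to perfect magnetohydrodynamics contains an auxiliary field which must be integrated along the history of the flow. We find all the conserved quantities of a comoving parcel that need no such field and hold in every spacetime. They are exactly the functions of one explicit object, the circulation class. Neither symmetry nor uniform entropy is assumed. For isentropic flow the class is nontrivial if and only if the parcel contains a whole magnetic field line or a magnetic null. For analytic loops the same criterion holds within any single analytic spacetime, and stationarity alone does not restore a local circulation. As an example we obtain two invariants of the vorticity at a magnetic null.
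\end{abstract}

\maketitle

\section{Introduction}

Kelvin's theorem owes its power to two facts. The circulation around a comoving loop never changes, and it can be read off at any moment from the state of the fluid on the loop. One can therefore compare two states without knowing the motion that connects them. In magnetohydrodynamics (MHD) the Lorentz force spoils the first fact. How much of the theorem can be saved without giving up the second?

Bekenstein and E.~Oron \cite{BEO} studied an explicit circulation for flows with two symmetries. Bekenstein and A.~Oron \cite{BO1,BO2} then showed that a conserved circulation exists in isentropic general relativistic MHD with no symmetry at all. It was later rederived from a field theory \cite{BB} and applied to magnetized binaries \cite{UGM}. The strongest version we know is that of Markakis et al.\ \cite{Markakis}, who proved that it covers every perfect MHD flow and extended it to baroclinic fluids. Newtonian counterparts are found in Refs.~\cite{VM,KR}. All these general circulations contain an auxiliary field defined by an evolution equation. Reference~\cite{BO2} eliminated that field for flows with three symmetries, and left open the cases of stationary flow without spatial symmetry and of flow with no symmetry.

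Some relatives of Kelvin's circulation need no auxiliary field. They include the circulation around a closed field line \cite{Shercliff}, and the cross helicity with its refinements, which come from relabeling symmetry \cite{PM,Hameiri,KYF}. Hameiri \cite{Hameiri} and Khesin, Peralta-Salas and Yang \cite{KPY} have studied whether the known Casimirs of the Newtonian Poisson bracket form a complete list. Our question is about actual motions, and about quantities carried by an arbitrary piece of the fluid.

Here we obtain an extension of Kelvin's theorem that involves only the present state, and prove that it contains every other such law valid in all spacetimes (Theorem~1). The conservation half of this statement is a relativistic form of the generalized isovorticity of Vladimirov, Moffatt and Ilin \cite{VMI}, and the equation behind it also gives the Bekenstein--Oron law. The main new point is the converse, which requires no regularity of the conserved quantity. It leads to a necessary and sufficient condition for a parcel to carry an invariant (Theorem~2). We then settle the two open cases of Ref.~\cite{BO2} in any given analytic spacetime. Without symmetry, an analytic loop carries a conserved function of its state only if it is a field line or meets a null (Theorem~3). With one symmetry not aligned with the magnetic field, a local conserved circulation can measure only magnetic flux and particle flux (Theorem~4).

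Sections II.A and II.B bring the MHD equations to a comoving form, and Sec.~II.C derives two algebraic properties of that form. We introduce the circulation class in Sec.~III.A, prove its completeness in Sec.~III.B and find when it is nontrivial in Sec.~III.C. Section III.D treats the example of a magnetic null. Section IV is devoted to a fixed spacetime.

\section{Relativistic MHD in comoving form}

We use signature $\{-,+,+,+\}$, set $c=1$ and absorb $4\pi$ into the electromagnetic field. A vector and its associated 1--form share a letter. Contraction in the first slot is written $\iota$, the Lie derivative $L$, and the volume form $\epsilon$. Latin indices run from 1 to 3. All fields are smooth. Einstein's equations are not imposed.

\subsection{The MHD equations}

Let $n>0$ be the proper number density, $s$ the entropy per particle and $\rho(n,s)$ the energy density. The enthalpy per particle is $\mu=\partial_n\rho$, the temperature is $T=n^{-1}\partial_s\rho$, and the squared sound speed is $c_s^2=n\,\partial_n\mu/\mu$. We assume
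\begin{equation}
\mu>0,\qquad 0<c_s^2<1,\qquad \mu/n\to\infty\ \text{ as }\ n\to0 .
\label{eos1}
\end{equation}
When $s$ is not constant we also assume that the fluid is baroclinic,
\begin{equation}
\partial_n(T/\mu)\neq0 .
\label{eos2}
\end{equation}
An ideal gas of massive particles with adiabatic index in $(1,2]$ meets all these conditions.

With $u$ the 4--velocity and $B\perp u$ the magnetic field, the Faraday form of a perfect conductor is $F=\iota_B\iota_u\epsilon$. The kinematic equations are \cite{Lich}
\begin{equation}
d(n\,\iota_u\epsilon)=0,\qquad L_us=0,\qquad dF=0 .
\label{kin}
\end{equation}
Put $G\equiv u\wedge B=-{}^*F$. The remaining Maxwell equations, $dG=-\iota_j\epsilon$, define the current $j$. The Lorentz force $F_{\alpha\beta}j^\beta$ is therefore the 1--form $\iota_B\iota_u\,dG$, and Euler's equation reads
\begin{equation}
\iota_u\,d(\mu u)-T\,ds=n^{-1}\iota_B\iota_u\,dG .
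\label{euler}
\end{equation}

On the right hand side we may replace $B/n$ by any vector field $\beta$ that differs from it by a multiple of $u$. Cartan's formula $\iota_\beta dG=L_\beta G-d\iota_\beta G$ then turns Eq.~(\ref{euler}) into
\begin{equation}
\iota_u\,dP=T\,ds-\iota_uL_\beta G,
\label{master}
\end{equation}
where
\begin{equation}
P\equiv\mu u-\iota_\beta G=\chi u-(u_\alpha\beta^\alpha)B,
\qquad \chi\equiv\mu+B^2/n .
\label{Pbeta}
\end{equation}

Thus $P$ has conserved circulation in isentropic flow whenever $\beta$ is a symmetry of the flow. For instance, if everything depends on $x^1$ alone and $u^1\ne0$, Eqs.~(\ref{kin}) show that $\beta=(B-B^1u/u^1)/n$ is a constant combination of $\partial_0,\partial_2,\partial_3$. Then $P=\chi u-B^1B/(nu^1)$, which is the three--symmetry result of Ref.~\cite{BO2}.

\subsection{Transport of momentum}

Take coordinates $(t,a^i)$ in which the labels $a^i$, ranging over an open subset of $\mathbb R^3$, are constant on world lines. Then $\partial_t=\ell u$ with $\ell>0$, and
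\begin{equation}
g=-u\otimes u+h_{ij}\,da^ida^j,\qquad u=-\ell\,dt+u_i\,da^i,
\label{metric}
\end{equation}
with $h$ positive definite. A closed form annihilated by $u$ depends only on the labels. Equations (\ref{kin}) therefore say that
\begin{equation}
n\,\iota_u\epsilon=\nu(a)\,d^3a,\qquad s=s(a),\qquad F=\iota_b(\nu\,d^3a),
\end{equation}
where $b=b^i(a)\partial_i$ and $\partial_i(\nu b^i)=0$. We call $(\nu,b,s)$ the {\it frozen data}. In terms of them,
\begin{equation}
n=\nu/\sqrt{\det h},\qquad B=n\,h_{ij}b^j\,da^i,\qquad
\chi=\mu+n\,h_{ij}b^ib^j .
\label{nB}
\end{equation}

The vector $b$ is an allowed choice of $\beta$. With it, the restriction of $P$ to a cross section $t={\rm const}$ is
\begin{equation}
P_i=\chi u_i-(u_jb^j)B_i .
\label{P}
\end{equation}
From now on $P$ means this 1--form on label space. It is determined by the fields on the cross section, and it reduces to Kelvin's $\mu u_i$ when $B=0$. Since $P_jb^j=\mu u_jb^j$, Eq.~(\ref{P}) can be inverted at fixed $h$:
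\begin{equation}
u_i=\chi^{-1}\left[P_i+\mu^{-1}(P_jb^j)B_i\right].
\label{inverse}
\end{equation}

Now multiply Eq.~(\ref{master}) by $\ell$ and use $[\partial_t,b]=0$, $\iota_{\partial_t}G=-\ell B$ and $P_t=-\ell\chi$. The result is
\begin{equation}
\partial_tP=-d(\ell\chi)+L_b(\ell B)+\ell T\,ds ,
\label{transport}
\end{equation}
with $d$ and $L_b$ acting on label space. To display its structure, let $Y=(f,S,\theta)$ consist of a function, a symmetric tensor $S_{ij}$ and another function, eight components in all. Define
\begin{equation}
{\cal D}Y\equiv-df+L_b(S_{ij}b^j\,da^i)+\theta\,ds,\qquad
V(h)\equiv(\chi,\,nh,\,T).
\label{D}
\end{equation}
The linear operator $\cal D$ involves only the frozen data. Euler's equation is thus equivalent to
\begin{equation}
P(t)=P(0)+{\cal D}\int_0^t\ell\,V(h)\,dt' .
\label{solution}
\end{equation}
Conversely, choose $\ell(t,a)>0$, $h(t,a)>0$ and $P(0)$ at will. Then Eqs.~(\ref{solution}), (\ref{inverse}) and (\ref{metric}) produce a spacetime together with an exact MHD flow in it.

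\subsection{Free data and characteristics}

A cross section is spacelike when its metric $\gamma_{ij}=h_{ij}-u_iu_j$ is positive definite. We then call the pair $(h,P)$ {\it admissible}. This is an open pointwise condition. We first show that {\it any Riemannian $\gamma$ and any 1--form $P$ come from exactly one admissible pair, which depends smoothly on them.}

Take norms and products with $\gamma$, and put $W=(1+|u|^2)^{1/2}$, $v=u/W$ and $n_*=\nu/\sqrt{\det\gamma}$. Then $|v|<1$ and $n=n_*/W$, and Eq.~(\ref{P}) becomes
\begin{equation}
P=\mu Wv+n_*\left[\,|b|^2v-(v\cdot b)b\,\right].
\end{equation}
The Jacobian
\begin{equation}
\partial P/\partial v=\mu W\left[1+(1-c_s^2)W^2\,v\otimes v\right]
+n_*\left[\,|b|^2-b\otimes b\,\right]
\label{jac}
\end{equation}
is positive definite, so $v\mapsto P$ is an injective local diffeomorphism of the unit ball. By Eq.~(\ref{eos1}), $P\cdot v\ge n_*(\mu/n)|v|^2$ diverges as $|v|\to1$. The map is therefore proper, and so is onto $\mathbb R^3$, as claimed.

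Our second remark concerns a prescribed metric. Equation (\ref{transport}) is then a quasilinear second order system of three equations for the positions of the particles or, equivalently, for the labels as functions on spacetime. We need its principal symbol $\Sigma(k)$.

A displacement along $u$ only reparametrizes the world lines, so consider a displacement $\zeta\perp u$ with wave covector $k$. At the point in question choose coordinates with $\ell=1$, $u_i=0$, $h_{ij}=\delta_{ij}$, and write $k=\omega\,dt+\kappa_ida^i$. To leading order the comoving metric changes by $k\otimes\zeta+\zeta\otimes k$. Hence $\delta\ell=0$, $\delta u_i=\omega\zeta_i$ and $\delta h_{ij}=\kappa_i\zeta_j+\kappa_j\zeta_i$, and Eqs.~(\ref{nB}) and (\ref{P}) give
\begin{align}
\delta P&=\omega\left[\chi\zeta-n(\zeta\cdot b)b\right],\nonumber\\
\delta\chi&=-\mu c_s^2\,\kappa\cdot\zeta
+n\left[2(\kappa\cdot b)(\zeta\cdot b)-|b|^2\kappa\cdot\zeta\right],\\
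\delta B&=n\left[(\zeta\cdot b)\kappa+(\kappa\cdot b)\zeta-(\kappa\cdot\zeta)b\right].
\nonumber
\end{align}
By Eq.~(\ref{transport}), $\Sigma\zeta=\omega\,\delta P+\kappa\,\delta\chi-(\kappa\cdot b)\,\delta B$, so that
\begin{equation}
\zeta\cdot\Sigma\zeta=\mu\left[\omega^2|\zeta|^2-c_s^2(\kappa\cdot\zeta)^2\right]
+n\left[\omega^2|\zeta\times b|^2-|\kappa\times(\zeta\times b)|^2\right].
\end{equation}
This form is positive definite if $\omega^2>|\kappa|^2$. If $\omega=0$, it vanishes only when $\kappa\cdot\zeta=0$ and $(\kappa\cdot b)\zeta=0$. In agreement with the known MHD wave speeds \cite{Lich}, we conclude that
\begin{equation}
\det\Sigma(k)\neq0\quad\text{if $k$ is timelike, or if }\
k_\alpha u^\alpha=0\ \text{ and }\ k_\alpha B^\alpha\neq0 .
\label{nonchar}
\end{equation}

\section{THE COMPLETE CIRCULATION LAW}

\subsection{General remarks}

Fix the frozen data and a compact set $K$ of labels, the {\it parcel}. It may be a loop, a surface, a volume or a single particle. A {\it flow} will mean an MHD solution with these frozen data, in any spacetime, on a tube of world lines labeled by a neighborhood of $K$.

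A {\it state} of the parcel is a flow together with a spacelike cross section of its tube. Two states are identified if a label preserving diffeomorphism makes them agree near the part of the cross section labeled by $K$. A state thus includes the metric, the MHD fields and all their derivatives at the parcel.

An {\it invariant} is any function of the state that takes equal values on all states belonging to the same flow. We do not ask that it be an integral, or even continuous. Particle number, magnetic flux and other functions of the frozen data count here as constants.

Define the {\it circulation class} $[P]$ of a state to be its 1--form (\ref{P}) taken modulo the range of $\cal D$:
\begin{equation}
[P]=[P']\quad\Longleftrightarrow\quad P'-P={\cal D}Y\ \text{ near $K$ for some smooth $Y$.}
\end{equation}
For $B=0$ and constant $s$ this is $\mu u$ modulo gradients, which amounts to the collection of Kelvin's circulations.

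\medskip\noindent
{\bf Theorem 1.} {\it The circulation class is an invariant. Conversely, any two states with the same class are joined by a finite chain of states in which neighbors belong to the same flow. Hence the invariants of a parcel are exactly the functions of $[P]$.}
\medskip

The first statement follows from Eq.~(\ref{solution}). Given two cross sections of a flow, choose a third, not necessarily spacelike, which near $K$ lies to the past of both. Take it as $t=0$ and either of the given ones as $t=1$. Both given forms $P$ then differ from $P(0)$ by elements of the range of $\cal D$.

The same equation yields the Bekenstein--Oron law. Their 1--form is $z=\chi u+n^{-1}\iota_Bd{\cal A}$, where the auxiliary potential obeys $\iota_ud{\cal A}=-B$ \cite{BO2}. Because $B/n=b+(u_jb^j)u$, on a cross section we have
\begin{equation}
z=P+L_b{\cal A}-d(\iota_b{\cal A}).
\label{z}
\end{equation}
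In the gauge ${\cal A}_t=0$ one has $\partial_t{\cal A}=-\ell B$. For constant $s$, Eq.~(\ref{transport}) then makes $\partial_tz$ a gradient.

\subsection{Proof of completeness}

We shall use $\ell$ and $h$ in Eq.~(\ref{solution}) as controls. If $s$ is constant, drop the last component of $Y$ and of $V$ in what follows.

We first check that {\it at each label, the values of $V(h)$ span the space of $Y$'s as $h$ ranges over any nonempty open set.} The matrix $S=nh$ can serve as variable in place of $h$, since $n=\det S/\nu^2$. As $\chi=\mu+S_{ij}b^ib^j$, a linear relation among the components of $V$ can be written
\begin{equation}
c_1\mu(n)+c_2T(n)+c^{ij}S_{ij}=0,
\end{equation}
with $c^{ij}$ symmetric. Differentiating along the level sets of $\det S$ shows that $c^{ij}$ is proportional to $S^{-1}$ for all $S$ in an open set. This forces $c^{ij}=0$. Then $\mu>0$ and Eq.~(\ref{eos2}) give $c_1=c_2=0$.

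Now take two states with $P'-P={\cal D}Y$, and work on a compact neighborhood of $K$ where all these objects are defined. For $0\le\lambda\le1$ put
\begin{equation}
\gamma_\lambda=(1-\lambda)\gamma+\lambda\gamma',\qquad
P_\lambda=P+\lambda\,{\cal D}Y .
\end{equation}
Section II.C supplies a smooth path of admissible pairs $(h_\lambda,P_\lambda)$ joining the data of the two states. By compactness there is a $\delta>0$ such that a pair is admissible whenever its $h$ and its $P$ are uniformly within $\delta$ of those of one pair on the path.

By the spanning property and compactness, there are finitely many constant symmetric matrices $e_r$, of norm less than $\delta$, such that the vectors $V(h_\lambda+e_r)$ span at every $(\lambda,a)$. Choose a smooth curve $e(t)$ of symmetric matrices of norm less than $\delta$, supported in $1<t<2$, which visits all the $e_r$. Choose also a smooth function $\varrho(t)\ge0$, supported in $1<t<2$ and positive at the times of these visits. Write $V_\lambda(t)=V(h_\lambda+e(t))$ as a column. The matrix
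\begin{equation}
H_\lambda=\int\varrho\,V_\lambda V_\lambda^{\sf T}\,dt
\end{equation}
is then positive definite at every $(\lambda,a)$. For any field $Z(a)$ of the same type as $Y$, the function $w_\lambda[Z]\equiv\varrho\,V_\lambda^{\sf T}H_\lambda^{-1}Z$ satisfies
\begin{equation}
\int w_\lambda[Z]\,V_\lambda\,dt=Z,\qquad
\|w_\lambda[Z]\|_{C^1}\le C\|Z\|_{C^1}.
\label{control}
\end{equation}
The norms refer to the labels, and $C$ is independent of $\lambda$ and $t$.

Let $N$ be a large integer, and call the two given states $\sigma_0$ and $\sigma_N$. For $0<j<N$ let $\sigma_j$ be the initial state of the flow with $\ell=1$, $h=h_{j/N}$ and $P(0)=P_{j/N}$. Fix $j<N$ and set $\lambda=j/N$. We construct two flows, running up to $t=3$, which start from $\sigma_j$ and $\sigma_{j+1}$ and end in the same state.

In each flow keep the given $\ell$ and $h$ for $t\le\varepsilon/2$. Then pass, by a convex combination with a smooth cutoff in $t$, to $\ell=N^{-1/2}$ and $h=h_\lambda$ by time $\varepsilon<1$. Let $Z$ and $Z'$ be the values of $\int_0^\varepsilon\ell V\,dt$ in the first and second flow. Take $\varepsilon$ so small that these integrals, and the corresponding ones over $[0,t]$ with $t<\varepsilon$, have $C^1$ norm at most $1/N$. For large $N$ and small $\varepsilon$, $h$ stays within $\delta$ of $h_\lambda$ during this stage.

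For $t\ge\varepsilon$ use $h=h_\lambda+e(t)$ in both flows, with
\begin{equation}
\ell=N^{-1/2}+w_\lambda[\,Y/N+Z'-Z\,],\qquad \ell'=N^{-1/2}
\end{equation}
in the first and second flow respectively. By Eq.~(\ref{control}) the term $w_\lambda$ is $O(1/N)$, so $\ell>0$ for large $N$. Since $\cal D$ is of first order, Eq.~(\ref{solution}) shows that both momenta stay uniformly within $O(N^{-1/2})$ of $P_\lambda$. These bounds do not depend on $j$. For large $N$, then, every cross section $t={\rm const}$ with $0\le t\le3$ is spacelike.

For $t>2$ the two flows have the same $\ell$ and $h$. The difference of their momenta is
\begin{equation}
-{\cal D}Y/N+{\cal D}(Z-Z')+{\cal D}(Y/N+Z'-Z)=0 .
\end{equation}
The flows therefore coincide for $t>2$, so $\sigma_j$ and $\sigma_{j+1}$ each share a flow with one and the same state. Joining these links proves Theorem~1.

\subsection{Parcels that carry an invariant}

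By a {\it whole field line} we mean an integral curve of $b$ defined for all values of its parameter. It need not be closed. A {\it null} is a zero of $b$.

\medskip\noindent
{\bf Theorem 2.} {\it If $K$ contains no whole field line and no null, every invariant of $K$ is constant. If $s$ is constant and $K$ contains a whole field line or a null, it carries a nonconstant invariant linear in $P$.}
\medskip

For the first statement it suffices, by Theorem~1, to show that every 1--form near $K$ lies in the range of $\cal D$. We follow an argument of Duistermaat and H\"ormander for real vector fields \cite{DH}. Cut off $b$ away from $K$ so that its flow $\varphi_r$ is complete. No forward orbit can remain in $K$, for its limit set would contain a whole field line or a null. Each point of $K$ thus has a neighborhood $U$, and a parameter value $r>0$, with $\varphi_r(\overline U)$ disjoint from $K$. For a 1--form $\vartheta$ supported in $U$ put
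\begin{equation}
\alpha=\int_0^r\varphi_{-r'}^*\vartheta\,dr',\qquad\text{so that}\qquad
L_b\alpha=\vartheta-\varphi_{-r}^*\vartheta .
\end{equation}
The last term vanishes near $K$. By a partition of unity, every 1--form near $K$ equals $L_b\alpha$ for some $\alpha$. Since $b\ne0$ near $K$, there is a 1--form $\tilde b$ with $\tilde b_ib^i=1$. Then $\alpha_i=S_{ij}b^j$ with $S_{ij}=\alpha_i\tilde b_j+\tilde b_i\alpha_j-(\alpha_kb^k)\tilde b_i\tilde b_j$, which completes the argument.

On such a parcel the Bekenstein--Oron circulation can be given any value. Indeed ${\cal A}\to{\cal A}+\alpha(a)$ preserves the equation for $\cal A$, and by Eq.~(\ref{z}) it changes $z$ by $L_b\alpha$ up to a gradient.

For the second statement, suppose first that $K$ contains a whole field line but no null. The closure of the line is compact and invariant under $\varphi_r$. By the Krylov--Bogolyubov theorem it supports an invariant probability measure $m$. Define
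\begin{equation}
\Gamma_m=\int P_ib^i\,dm=\int\mu\,u_ib^i\,dm .
\label{Gm}
\end{equation}
We have $\iota_b{\cal D}Y=L_b(S_{ij}b^ib^j-f)+\theta L_bs$, and a derivative along $b$ integrates to zero against $m$. So $\Gamma_m$ is an invariant, even under the weaker condition $L_bs=0$. It takes different values at $P=0$ and $P=\tilde b$, and by Sec.~II.C both occur in states. On a closed line $\Gamma_m$ is a multiple of the classical circulation \cite{Shercliff}.

Finally, suppose that $K$ contains a null $a_0$, and let $M^i{}_j=\partial_jb^i(a_0)$. Let $E_r$ be the finite dimensional space of Taylor polynomials of degree at most $r$, at $a_0$, of closed 2--forms. Because $b(a_0)=0$, the operator $L_b$ acts on $E_r$. If $M=0$, it vanishes on $E_0$. If $M\neq0$, the Taylor polynomial of $F$ is a nonzero element of its kernel in $E_1$. In either case $L_b$ fails to be onto, so some nonzero linear functional $\Lambda$ annihilates its range. For constant $s$ we have $d{\cal D}Y=L_b\,d(S_{ij}b^jda^i)$, so $\Lambda(dP)$ is an invariant. It is not constant, since every element of $E_r$ arises from some $dP$. This proves Theorem~2.

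\subsection{Example: invariants at a magnetic null}

The null invariants can be written out when $M$ is invertible and $s$ is constant. Define the vorticity per particle $\varpi$ by $dP=\iota_\varpi(\nu\,d^3a)$. Since $b$ preserves $\nu\,d^3a$, adding ${\cal D}Y$ to $P$ adds a commutator $[b,J]$ to $\varpi$, where $\iota_J(\nu\,d^3a)=d(S_{ij}b^jda^i)$. At the null,
\begin{align}
\delta\varpi^i&=-M^i{}_kJ^k,\\
\delta(\partial_j\varpi^i)&=(\partial_kJ^i)M^k{}_j-M^i{}_k\partial_jJ^k
-J^k\partial_k\partial_jb^i .
\end{align}
The last term cancels in the variation of the matrix
\begin{equation}
R^i{}_j\equiv\partial_j\varpi^i-(M^{-1}\varpi)^k\,\partial_k\partial_jb^i ,
\end{equation}
which therefore changes only by a matrix commutator with $M$. It follows that
\begin{equation}
I_1={\rm tr}\,(MR),\qquad I_2={\rm tr}\,(M^2R)
\label{nullinv}
\end{equation}
are conserved in every isentropic flow. In labels with $\nu=1$, the choice $\varpi=R(a-a_0)$ realizes any traceless $R$. So $I_1$ and $I_2$ are independent whenever $1,M,M^2$ are, for example when $M$ has distinct eigenvalues.

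The field $b+\varepsilon\varpi$ has a null near $a_0$ with Jacobian $M_\varepsilon=M+\varepsilon R+O(\varepsilon^2)$. Hence $(p+1)I_p$ is the derivative of ${\rm tr}\,M_\varepsilon^{p+1}$ at $\varepsilon=0$, and it can be computed in any coordinates on the cross section. In the Newtonian limit one may use Cartesian coordinates, with $b={\bf B}/n$ and $\varpi\propto(\nabla\times{\bf v})/n$.

The eigenvalues of a null are known to be constrained by flux freezing alone \cite{HS}. The quantities (\ref{nullinv}) involve the vorticity and depend on Euler's equation, and we have not seen them recorded. Their form fits Ruban's observation that MHD cross invariants are limits of two--fluid invariants \cite{Ruban}.

\section{CIRCULATION IN A GIVEN SPACETIME}

The proof of completeness used the freedom to vary the metric. A particular spacetime, such as Minkowski's or Kerr's, might still admit a circulation law of its own. To address this we now fix the metric. We take it and the equation of state to be real analytic, and assume constant $s$ as in Ref.~\cite{BO2}.

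\subsection{Flow with no symmetry}

Use analytic coordinates $(t,x)$ with spacelike surfaces $t={\rm const}$, and analytic frozen data. Write the motion as $x=X(t,a)$, and let $q=(X,\partial_tX)$. Let $\cal C$ be a smooth simple loop of labels.

By an {\it observable} of $\cal C$ we mean a real function $\Gamma(t,q)$ which depends only on $q$ in an arbitrarily small neighborhood of $\cal C$ and is continuously differentiable in the following sense. There is a distribution $\Gamma'(t,q)$ supported on $\cal C$ such that
\begin{equation}
\partial_\varepsilon\Gamma(t,q_\varepsilon)
=\langle\Gamma'(t,q_\varepsilon),\partial_\varepsilon q_\varepsilon\rangle
\end{equation}
for smooth families $q_\varepsilon$. Moreover $\Gamma'$ is weakly continuous in $(t,q)$, for $C^\infty$ convergence of $q$ on any neighborhood of $\cal C$. Single or multiple line integrals of smooth functions of the fields and of any finite number of their derivatives are examples.

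\medskip\noindent
{\bf Theorem 3.} {\it If $\cal C$ contains no null and no arc of a field line, every observable conserved by all flows in the given spacetime has $\Gamma'=0$. An analytic loop carries a conserved observable with $\Gamma'\ne0$ if and only if it is a closed field line or passes through a null.}
\medskip

Let $\Gamma$ be conserved. By Eq.~(\ref{nonchar}) the equation of motion can be solved for $\partial_t^2X$. Given analytic data at time $t_0$, the Cauchy--Kovalevskaya theorem provides an analytic solution $q(t)$ near $\cal C$, for $t$ in an open interval $I$ about $t_0$. Write its linearization as
\begin{equation}
\partial_t^2\zeta=A_1\partial_t\zeta+A_2\zeta,
\label{lin}
\end{equation}
where $A_r$ is a differential operator of order $r$ in the labels. With $y=(\zeta,\partial_t\zeta)$ we abbreviate this to $\partial_ty=Ay$. Put $\Gamma'_t=\Gamma'(t,q(t))$.

Fix $t_1\in I$ and a polynomial $y_1$. The data $q(t_1)+\varepsilon y_1$ generate a family of solutions near $t_1$, analytic in $\varepsilon$. Their derivative $y(t)$ at $\varepsilon=0$ solves the linearized equation, and conservation of $\Gamma$ makes $\langle\Gamma'_t,y(t)\rangle$ constant. Thus
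\begin{equation}
\langle\Gamma'_t-\Gamma'_{t_1},y_1\rangle=-\langle\Gamma'_t,y(t)-y_1\rangle .
\end{equation}
The distributions $\Gamma'_t$ are locally equicontinuous by the Banach--Steinhaus theorem. We may therefore divide by $t-t_1$ and pass to the limit, obtaining $\partial_t\langle\Gamma'_t,y_1\rangle=-\langle\Gamma'_t,Ay_1\rangle$ at every $t_1$. Integrate in time and use the density of polynomials in $C^\infty$. This shows that $\partial_t\Gamma'_t=-A^{\sf T}\Gamma'_t$ as distributions in $(t,a)$. In components $\Gamma'_t=(\pi,\eta)$,
\begin{equation}
\pi=-\partial_t\eta-A_1^{\sf T}\eta,\qquad
\partial_t^2\eta+\partial_t(A_1^{\sf T}\eta)-A_2^{\sf T}\eta=0 .
\label{adj}
\end{equation}
So $\eta$ solves the transpose of Eq.~(\ref{lin}), which has the same characteristics, and it is supported in $I\times{\cal C}$.

We now use Holmgren's theorem \cite{Holmgren} in the following form. Let a distribution solve a homogeneous square linear system with analytic coefficients. If a smooth real function $\phi$, restricted to the support, has a local maximum at some point, then the principal symbol is singular at $d\phi$ there.

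Where $b$ is not tangent to $\cal C$, choose $\phi(a)$ vanishing on $\cal C$ locally, with $L_b\phi\neq0$. By Eq.~(\ref{nonchar}), $d\phi$ is not characteristic, so $\eta$ vanishes near such labels. Hence $\eta$ is supported in $I\times{\cal C}_0$, where ${\cal C}_0$ is the closed set of points of tangency. By hypothesis ${\cal C}_0$ contains no arc.

Suppose that $(t_1,a_1)$ lies in the support. Since $b(a_1)\neq0$, there is an affine function $\phi_0(a)$ with $\phi_0(a_1)=0$ and $L_b\phi_0(a_1)\neq0$. Put $\phi=\phi_0-(t-t_1)^2$. For small $\delta$, $d\phi$ is noncharacteristic on $|t-t_1|\le\delta$, $|a-a_1|\le\delta$. Within this range of labels choose an arc of $\cal C$ about $a_1$ on which $|\phi_0|<\delta^2$ and whose ends are not in ${\cal C}_0$.

Maximize $\phi$ on the compact part of the support that lies over this arc and has $|t-t_1|\le\delta$. The maximum is nonnegative, whereas $\phi<0$ at $|t-t_1|=\delta$. The support also avoids the ends of the arc. We thus have a local maximum on the support, contrary to Holmgren's theorem. Therefore $\eta=0$, and $\pi=0$ by Eq.~(\ref{adj}). So $\Gamma'$ vanishes for analytic data, and by continuity for all data.

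If an analytic loop without nulls contains an arc of a field line, it is tangent to $b$ everywhere and is a closed field line. On a closed field line, or on a loop through a null, the invariants of Sec.~III.C are conserved observables. Their derivatives do not vanish, because the Jacobian (\ref{jac}) is invertible. This proves Theorem~3.

\subsection{Example: MHD flow with one symmetry}

Restricting the flows by a symmetry could create new laws, as three symmetries did in Sec.~II.A. Let $\xi$ be a Killing vector; stationary flow without spatial symmetry is the main case. Consider all local flows which are invariant under $\xi$ and for which $u$, $B$ and $\xi$ are linearly independent. Call a 1--form $z$ {\it local} if it is a smooth function of position, of $(n,u,B)$ and of finitely many of their derivatives. Its circulation is unchanged by arbitrary sliding of loops along the world lines exactly when $\iota_udz=0$.

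\medskip\noindent
{\bf Theorem 4.} {\it If a local 1--form obeys $\iota_udz=0$ for all these flows, then
\begin{equation}
dz=c^1F+c^2\,\iota_\xi(n\,\iota_u\epsilon),
\label{stat}
\end{equation}
where $c^1$ and $c^2$ do not change under continuous variation of the point or of the flow.}
\medskip

The circulation around the boundary of a surface thus measures only magnetic flux and particle flux. Both are conserved by virtue of Eqs.~(\ref{kin}) alone, and neither involves vorticity. The independence hypothesis cannot be dropped. If $B/n-c\,\xi$ is parallel to $u$ for a constant $c$, then $\beta=c\,\xi$ in Eq.~(\ref{master}) gives the conserved local form $\chi u-c\,(u_\alpha\xi^\alpha)B$.

To prove the theorem, note that $\xi$ projects to a vector field on label space which is independent of $b$, commutes with it and preserves $\nu\,d^3a$. Locally we can choose labels in which $b=\partial_1$ and $\xi$ projects to $\partial_2$. Then $\nu$ depends on $a^3$ only, and a change of $a^3$ makes $\nu=1$. In spacetime coordinates with $\xi=\partial/\partial x^0$,
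\begin{equation}
a^i=\delta^i_2\,x^0+\psi^i(x^1,x^2,x^3).
\label{psi}
\end{equation}
Conversely, any such labels with future timelike world lines define invariant fields through $n\,\iota_u\epsilon=d^3a$ and $F=da^2\wedge da^3$. These fields depend on $x$ and on the first derivatives of $\psi$.

Euler's equation is now a second order system for $\psi$, whose symbol is $\Sigma(k)$ restricted to $k_\alpha\xi^\alpha=0$. By independence, some $k$ annihilates $\xi$ and $u$ but not $B$. It is noncharacteristic by Eq.~(\ref{nonchar}). The Cauchy--Kovalevskaya theorem then shows that the Taylor coefficients of solutions at a point are parametrized smoothly and freely by those of the Cauchy data on the plane with conormal $k$.

Let ${\cal H}_r$ be the space of homogeneous polynomial solutions of degree $r$ of $\Sigma(\partial)Q=0$, with coefficients frozen at the point. For $r\ge2$ it follows that the $r$th derivatives of solutions with prescribed lower derivatives fill an affine space parallel to ${\cal H}_r$. Let $\bar u=(u^1,u^2,u^3)$, which is nonzero and tangent to our plane. Then
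\begin{equation}
\bar u\cdot\partial:\ {\cal H}_{r+1}\to{\cal H}_r\quad\text{is onto for $r\ge1$.}
\label{onto}
\end{equation}
Indeed, to find a preimage one integrates the polynomial Cauchy data along $\bar u$ and solves the Cauchy problem.

Since $dz$ is closed and annihilated by $u$, we can write $dz=\iota_c\,d^3a$ with components $c^i$ constant on world lines. Each $c^i$ is a smooth function of $x$ and of the derivatives of $\psi$ of orders 1 to $r$, for some $r$. Compare the identity $L_uc^i=0$ for two solutions which agree to order $r$ at the point and differ at order $r+1$ by $Q\in{\cal H}_{r+1}$. The difference says that $c^i$ has zero derivative when the $r$th derivatives of $\psi$ are varied in the direction $\bar u\cdot\partial Q$. By Eq.~(\ref{onto}) these are all the allowed directions. On solutions, therefore, $c^i$ does not depend on the $r$th derivatives.

Descending in $r$, we find that $c^i$ is locally a function of $x$ alone. It obeys $u^\alpha\partial_\alpha c^i=0$ for an open set of velocities, so it is locally constant. Finally, the relabeling $a^1\to a^1+\lambda a^3$ preserves the form (\ref{psi}) and all the physical fields, and hence $dz$. It changes $c^1$ into $c^1+\lambda c^3$. Local constancy forces $c^3=0$, and what remains is Eq.~(\ref{stat}).

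The auxiliary field of the Bekenstein--Oron theorem thus cannot in general be removed, with one symmetry or with none. What survives without it, in all spacetimes, is the circulation class. Two questions are left open. One is whether completeness persists when the fluid is the only source in Einstein's equations. The other is the classification, in one fixed spacetime, of the invariants of parcels with nonempty interior.

\begin{thebibliography}{99}

\bibitem{BEO} J. D. Bekenstein and E. Oron, Phys. Rev. D {\bf 18}, 1809 (1978).

\bibitem{BO1} J. D. Bekenstein and A. Oron, Phys. Rev. E {\bf 62}, 5594 (2000).

\bibitem{BO2} J. D. Bekenstein and A. Oron, Found. Phys. {\bf 31}, 895 (2001), arXiv:gr-qc/0012025.

\bibitem{BB} J. D. Bekenstein and G. Betschart, Phys. Rev. D {\bf 74}, 083009 (2006), arXiv:gr-qc/0608053.

\bibitem{UGM} K. Ury\=u, E. Gourgoulhon and C. Markakis, Phys. Rev. D {\bf 82}, 104054 (2010), arXiv:1010.4409.

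\bibitem{Markakis} C. Markakis, K. Ury\=u, E. Gourgoulhon, J.-P. Nicolas, N. Andersson, A. Pouri and V. Witzany, Phys. Rev. D {\bf 96}, 064019 (2017), arXiv:1612.09308.

\bibitem{VM} V. A. Vladimirov and H. K. Moffatt, J. Fluid Mech. {\bf 283}, 125 (1995).

\bibitem{KR} E. A. Kuznetsov and V. P. Ruban, Phys. Rev. E {\bf 61}, 831 (2000); see also arXiv:chao-dyn/9904015.

\bibitem{Shercliff} J. A. Shercliff, {\it A Textbook of Magnetohydrodynamics} (Pergamon, Oxford, 1965).

\bibitem{PM} N. Padhye and P. J. Morrison, Phys. Lett. A {\bf 219}, 287 (1996).

\bibitem{Hameiri} E. Hameiri, Phys. Plasmas {\bf 11}, 3423 (2004).

\bibitem{KYF} Y. Kawazura, Z. Yoshida and Y. Fukumoto, J. Phys. A {\bf 47}, 465501 (2014), arXiv:1405.3544.

\bibitem{KPY} B. Khesin, D. Peralta-Salas and C. Yang, ``A basis of Casimirs in 3D magnetohydrodynamics,'' Int. Math. Res. Not. (2021).

\bibitem{VMI} V. A. Vladimirov, H. K. Moffatt and K. I. Ilin, J. Fluid Mech. {\bf 390}, 127 (1999).

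\bibitem{Lich} A. Lichnerowicz, {\it Relativistic Hydrodynamics and Magnetohydrodynamics} (Benjamin, New York, 1967).

\bibitem{DH} J. J. Duistermaat and L. H\"ormander, Acta Math. {\bf 128}, 183 (1972), Sec.~6.4.

\bibitem{HS} G. Hornig and K. Schindler, Phys. Plasmas {\bf 3}, 781 (1996).

\bibitem{Ruban} V. P. Ruban, JETP {\bf 89}, 299 (1999).

\bibitem{Holmgren} F. John, Commun. Pure Appl. Math. {\bf 2}, 209 (1949); L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983), Sec.~8.6.

\end{thebibliography}

\end{document}
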